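# Powers of n-supercyclic operators: a negative solution of the Ansari problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let sc(T) be the least dimension of a subspace with dense orbit under an operator T. Ansari proved that sc(T) = 1 implies sc(Tᵖ) = 1, and it has been an open problem whether powers of n-supercyclic operators are n-supercyclic. We show that this fails as badly as possible. For every n ≥ 2, every separable infinite-dimensional Banach space carries a compact operator with sc(Tᵖ) = np for all p. We also construct an operator for which a plane has a somewhere dense orbit but no finite-dimensional subspace has a dense orbit. Finally, we compute sc(T) for every real matrix.

## 1. Introduction

The scalar field $\mathbb K$ is $\mathbb R$ or $\mathbb C$. Following Feldman [9], an operator $T$ is *$n$-supercyclic* if some $n$-dimensional subspace $F$ has dense orbit $\bigcup_{k\ge0}T^kF$. Let $\operatorname{sc}(T)$ be the least such $n$, or $\infty$ if there is none. The $T^p$-orbit of $F+TF+\dots+T^{p-1}F$ contains the $T$-orbit of $F$, so
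$$\operatorname{sc}(T)\le \operatorname{sc}(T^p)\le p\operatorname{sc}(T).\tag{1}$$

**Previous results.** Two basic theorems govern the case $n=1$. Powers of supercyclic operators are supercyclic (Ansari [1]), and a line with somewhere dense orbit has dense orbit (Bourdon and Feldman [3]).

The *Ansari problem* asks whether powers of $n$-supercyclic operators are $n$-supercyclic. It dates from the first work on the subject [9, 4] and is recorded as open in [13, §7.4], [7] and [8]. The best partial result I know is due to Shkarin [13]: the answer is yes if some subspace has a dense orbit in the $n$-th Grassmannian. Ernst [7, 8] showed that this hypothesis is strictly stronger than $n$-supercyclicity. The scope of the Bourdon–Feldman theorem for sets other than lines is studied in [5].

In finite dimensions, $\operatorname{sc}(T)=N$ on $\mathbb C^N$ [4]. On $\mathbb R^N$, Ernst [7] proved that the minimum of $\operatorname{sc}(T)$ is $\lceil N/2\rceil$, and asked for its value on a real Jordan block.

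**New results.** Let $\mathcal B$ be any separable infinite-dimensional real or complex Banach space, for instance $\ell^2$.

**Theorem A.** *For every $n\ge2$ there is a nuclear operator $S$ on $\mathcal B$ such that*
$$\operatorname{sc}(S^p)=np\qquad\text{for all }p\ge1 .$$
*In particular, $S$ is $n$-supercyclic and no power $S^p$ with $p\ge 2$ is.*

Thus the trivial upper bound in (1) is optimal whenever Ansari's theorem does not apply.

**Theorem B.** *There is a nuclear operator on $\mathcal B$ for which some two-dimensional subspace has a somewhere dense orbit, but no finite-dimensional subspace has a dense orbit.*

**Theorem C.** *Let $T$ be an invertible real $N\times N$ matrix whose eigenvalues have arguments $\vartheta_1,\dots,\vartheta_N$. Then*
$$\operatorname{sc}(T)=N-\rho,\qquad \rho=\dim_{\mathbb Q}\operatorname{span}_{\mathbb Q}\{\pi,\vartheta_1,\dots,\vartheta_N\}-1 .$$
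*If $T$ is singular, then $\operatorname{sc}(T)=N$.*

Theorem C answers both questions in [7]. It also shows that $\operatorname{sc}(T^p)=\operatorname{sc}(T)$ for matrices, so Theorem A is a purely infinite-dimensional phenomenon.

**Method.** We put a norm on $\mathbb K^n[t]$ for which multiplication by $t$ carries a constant vector $v_j$, at time $m_j$, projectively close to a prescribed target. Changing a polynomial basis to force such returns is an idea of Read [12], developed in [6] and [2]. The passage to arbitrary Banach spaces is in the spirit of Herzog [10].

The new ingredient is rigidity. Any vector that makes a return must be close to a polynomial multiple of some $v_j$. The $v_j$ lie on the moment curve, and this forces a subspace to spend $n$ dimensions on each time shift it can use. We choose the residues of the $m_j$ so that fewer than $p$ time shifts never suffice for the $p$-th power.

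## 2. The construction

Fix $n\ge2$. Let $e_0,\dots,e_{n-1}$ be the standard basis of $\mathbb K^n$, and let $H=\operatorname{span}(e_1,\dots,e_{n-1})$ and $M=\mathbb K^n[t]$.

For a scalar or vector polynomial $x$, let $|x|$ be the sum of the moduli of all its scalar coefficients. Let $x_{<k}$ be its part of degree $<k$, which is $0$ if $k\le0$. The same truncation notation is used for formal power series. Put
$$v(z)=\sum_{i=0}^{n-1}z^ie_i,\qquad v_j=v(1/j),\qquad g_j=v(-1/j).$$

Start with $N_0=1$, $\delta_0=1$, $R_0=2$. At stage $j\ge1$ we choose, in this order, a *target* $y_j\in M$ of degree $<N_{j-1}$, an integer $m_j$, and a number $R_j$. We put
$$N_j=3m_j,\qquad \varepsilon_j=N_j^{-2},\qquad \delta_j=R_j^{-100},\qquad \theta_{j-1}=R_j^{-80}.$$
We require
$$m_j\ge\max(2N_{j-1},\,n2^j),\qquad n(1+|y_j|)\,N_j^{4m_j}\,2^{-4m_j^2}\le2^{-j}.\tag{2}$$
Every sufficiently large $m_j$ satisfies (2). The number $R_j$ is subject only to the lower bounds (3) and (7) below. The remaining freedom in $y_j$ and $m_j$ is used only in Section 7.

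Put $\beta_0=1$, and $\beta_k=\delta_{j-1}2^{-k^2}$ for $N_{j-1}\le k<N_j$. Define $b_{k,i}=t^ke_i/\beta_k$ for $k\ge0$ and $0\le i<n$, **except** that
$$b_{m_j+s,\,0}=\varepsilon_j^{-s-1}\,t^s\bigl(\delta_j^{-1}t^{m_j}v_j-y_j\bigr)\qquad(0\le s<2m_j).$$
By triangularity in the degree, these vectors form a basis of $M$. Let $\|\cdot\|$ and $\|\cdot\|_\infty$ be the $\ell^1$ and supremum norms in this basis. Let $X\cong\ell^1$ be the completion of $(M,\|\cdot\|)$.

Let $M_j$ be the space of vector polynomials of degree $<N_j$, and let $P_j:X\to M_j$ be the coordinate projection in the basis $(b_{k,i})$. In general $P_jx\ne x_{<N_j}$. Define $Tx=tx$ on $M$, and
$$T_jx=P_jTx=(tx)_{<N_j}\qquad(x\in M_j).$$

Each $x\in M_j$ has a unique *$j$-decomposition* $x=\Phi v_j+\Psi$, with $\Phi=\sum\Phi_kt^k\in\mathbb K[t]$ and $\Psi\in H[t]$. Here $\Phi$ is the $e_0$-component of $x$. Set
$$[x]_j=|\Phi_{<m_j}|+\delta_j|\Phi-\Phi_{<m_j}|+|\Psi|,\qquad \Phi^\sharp=\sum_{0\le s<N_{j-1}}\Phi_{m_j+s}t^s.$$
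When *working at stage $j$* we abbreviate $N_{j-1},m_j,N_j,\delta_j,R_j$ to $L,m,N,\delta,R$. Thus $2L\le m$ and $N=3m$.

**Lemma 1.** *Work at stage $j$. There is a constant $C_j$, depending only on the data chosen before $R_j$, such that the following hold for every value of $\delta\in(0,1]$.*

*(a) $C_j^{-1}[x]_j\le\|x\|\le C_j[x]_j$ for $x\in M_j$.*

*(b) For $L\le k<N$ and all $i$, both $\|P_{j-1}(t^ke_i)\|$ and $\|P_{j-1}T_jb_{k,i}\|$ are at most $C_j\delta$.*

*(c) For $x=\Phi v_j+\Psi\in M_j$,*
$$\bigl\|P_{j-1}x-(x+\delta\Phi^\sharp y_j)_{<L}\bigr\|\le C_j\delta\|x\|.$$

*Proof.* (a) The norm $[\cdot]_j$ is the $\ell^1$ norm for the basis
$$t^kv_j\ \ (k<m),\qquad \delta^{-1}t^kv_j\ \ (m\le k<N),\qquad t^ke_i\ \ (k<N,\ i\ge1).$$
The matrix expressing the $b_{k,i}$ in this basis has entries that are polynomials in $\delta$. It is block triangular by degree, with invertible diagonal blocks independent of $\delta$. Hence it and its inverse are bounded for $0<\delta\le1$.

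(b) We have $P_{j-1}(t^ke_i)=0$ unless $i=0$ and $k\ge m$. In that case it equals $P_{j-1}(t^kv_j)$, which is $O(\delta)$ by (a). Next, $tb_{k,i}$ is a multiple of $b_{k+1,i}$, with two exceptions:
$$tb_{m-1,0}=t^me_0/\beta_{m-1},\qquad tb_{N-1,0}=\varepsilon_j^{-2m}\bigl(\delta^{-1}t^Nv_j-t^{2m}y_j\bigr).$$
After discarding the term of degree $N$, the first estimate applies to both.

(c) It suffices to check the basis used in (a). The left side vanishes on $t^ke_i$ for $i\ge1$, and on $t^kv_j$ for $k<m$. For $x=\delta^{-1}t^{m+s}v_j$ we have $P_{j-1}x=P_{j-1}(t^sy_j)$. If $s<L$, this equals $(t^sy_j)_{<L}$ because $2L\le m$, and the left side again vanishes. If $s\ge L$, then $\Phi^\sharp=0$, and $P_{j-1}(t^sy_j)=O(\delta)$ by (b). ∎

We require
$$R_j\ge\max\bigl\{C_j,\ R_{j-1}^{200},\ |y_j|,\ 10nN_j(j+1)^n,\ 1/\beta_{N_j-1}\bigr\}.\tag{3}$$
From now on Lemma 1 is used with $R_j$ in place of $C_j$. Note that $\sum_{l>j}R_l^{-81}\le\theta_j\le\delta_j$.

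**Lemma 2.** *We have $\|x\|\le|x|$ on $M$. The map $T$ extends to a contraction on $X$, and $\sum_{k,i}\|Tb_{k,i}\|<\infty$.*

*Proof.* We have $\|t^ke_i\|=\beta_k$ unless $i=0$ and $m_j\le k<N_j$ for some $j$. In that case
$$\|t^ke_0\|\le R_j\delta_j+(n-1)\beta_k\le n\beta_k\le1.$$
This proves the first assertion.

By these bounds and (2), the two exceptional vectors in the proof of Lemma 1(b) have norm at most $2^{-j}$. For $m_j\le k<N_j-1$ we have $\|Tb_{k,0}\|=\varepsilon_j$, and these norms sum to at most $2^{-j}$. In every other case $\|Tb_{k,i}\|=\beta_{k+1}/\beta_k\le2^{-2k-1}$. ∎

By construction,
$$\|\delta_j^{-1}T^{m_j}v_j-y_j\|=\varepsilon_j\longrightarrow0.\tag{4}$$

## 3. Stability of the projections

Call $q\in\mathbb K[t]$ *admissible* if $|q_{<N_l}|\le R_l^3$ for all $l\ge1$. Truncation and multiplication by $t$ preserve admissibility. Call $x\in X$ *tame* if $\|P_lx\|\le R_l^4$ for all $l\ge1$. Write $M_\infty=X$ and $T_\infty=T$.

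**Lemma 3.** *Let $1\le j\le h\le\infty$, with $j$ finite. If $q$ is admissible and $x\in M_h$ is tame, then*
$$\|P_jq(T_h)x-q(T_j)P_jx\|\le\theta_j .$$
*If $x\in M_h$ and $\|x\|_\infty\le2$, then $x$ and $q(T_h)x$ are tame.*

*Proof.* The inequality is trivial for $j=h$, so let $j<h$. Put $\Delta_{j,k}=P_jT_h^k-T_j^kP_j$. The operator $\Delta_{j,1}$ vanishes on $M_j$, so Lemma 1(b) gives $\|\Delta_{j,1}\|\le R_{j+1}\delta_{j+1}$. Since $T_j^{N_j}=0$, the identity $\Delta_{j,k}=\sum_{i<k}T_j^i\Delta_{j,1}T_h^{k-1-i}$ gives
$$\|\Delta_{j,k}\|\le R_{j+1}^2\delta_{j+1}\qquad\text{for all }k.$$

Expand $q$ in monomials $t^k$ and $x$ in basis vectors $b=b_{s,i}$. Group the pairs $(k,b)$ according to the least $l>j$ with $k,s<N_l$. Groups with $l>h$ contribute nothing. If $j+1<l\le h$, then $T_{l-1}^kP_{l-1}b=T_j^kP_jb=0$, so $\Delta_{j,k}b=P_j\Delta_{l-1,k}b$. Thus group $l$ contributes at most
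$$R_l^2\delta_l\,|q_{<N_l}|\,\|P_lx\|\le R_l^{-91}.$$
Summing over $l$ proves the inequality.

If $\|x\|_\infty\le2$, then $\|P_lx\|\le2nN_l$. Hence $\|P_lq(T_h)x\|\le2nN_lR_l^3+1\le R_l^4$. ∎

Lemma 1(b) also gives, for $x\in M$,
$$|x_{<N_i}|\le R_i^7\ \text{ for all }i>l\quad\Longrightarrow\quad\|P_lx-x_{<N_l}\|\le\theta_l.\tag{5}$$

**Lemma 4.** *Let $h<\infty$ and $\alpha\in\{1,5\}$. Let $G$ be either $\mathbb Kv(z)$ with $-1\le z\le 1/(h+1)$, or $\operatorname{span}(e_0,\dots,e_{n-2})$. Suppose $x\in G[t]\cap M_h$ and $\|P_lx\|\le R_l^\alpha$ for $1\le l\le h$. Then, for these $l$,*
$$|x_{<N_l}|\le R_l^{\alpha+2},\qquad\|P_lx-x_{<N_l}\|\le\theta_l.$$

*Proof.* Use downward induction on $l$. The second inequality is trivial for $l=h$. For $l<h$ it follows from (5) and the induction hypothesis. Hence $\|x_{<N_l}\|\le2R_l^\alpha$.

In the $l$-decomposition $x_{<N_l}=\Phi v_l+\Psi$ we therefore have $|\Psi|\le2R_l^{\alpha+1}$. For the first choice of $G$, the $e_1$-component of $\Psi$ is $(z-1/l)\Phi$. For the second, its $e_{n-1}$-component is $-l^{1-n}\Phi$. In both cases $|\Phi|\le(l+1)^n|\Psi|$. So $|x_{<N_l}|\le n|\Phi|+|\Psi|\le R_l^{\alpha+2}$ by (3). ∎

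## 4. Rigidity

Put $\mathcal L_l(z)=\{qv(z):q\in\mathbb K[t],\ \deg q<N_l\}$. Consider data satisfying
$$\begin{gathered}1\le I<l\le h<\infty,\qquad a\in M_h,\qquad\|a-g_I\|_\infty\le\delta_I,\\ q\text{ admissible},\qquad|q_{<m_l}|\ge 1/m_l,\qquad -\tfrac1{I+1}\le z\le\tfrac1{l+1}.\end{gathered}\tag{6}$$

**Lemma 5.** *If (6) holds with $h=l$, then $q(T_l)a\notin\mathcal L_l(z)$.*

*Proof.* Work at stage $l$, write $a=\Phi v_l+\Psi$, and suppose $q(T_l)a\in\mathcal L_l(z)$. Then $q\cdot(a-\Phi v(z))\equiv0\pmod{t^{3m}}$. Since $q_{<m}\ne0$, it follows that
$$a\equiv\Phi v(z)\pmod{t^{2m}}.$$
Comparing $e_1$-components gives $|\Phi_{<2m}|\le(l+1)^2|\Psi|\le(l+1)^2\,2nNR\le R^2$. Lemma 1(c) now yields
$$\|P_{l-1}a-a_{<L}\|\le2R^3\delta\le\theta_{l-1}.$$
In particular, $\|P_ia_{<L}\|\le2nN_i+1\le R_i$ for $1\le i<l$. Apply Lemma 4 to $a_{<L}=\Phi_{<L}v(z)$. We obtain
$$\|g_I-a_{<N_I}\|\le nN_I\delta_I+\theta_{l-1}+\theta_I\le R_I\delta_I .$$
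By Lemma 1(a), the constant terms satisfy $|g_I-\Phi_0v(z)|\le nR_I^2\delta_I<(I+1)^{-2}$. On the other hand,
$$|g_I-\Phi_0v(z)|\ge|1-\Phi_0|+|1/I+\Phi_0z|\ge 1/I+z\ge(I+1)^{-2}.$$
This is a contradiction. ∎

For fixed $h=l\ge2$, the data (6) with $\deg q<N_l$ form a compact set. So $\operatorname{dist}(q(T_l)a,\mathcal L_l(z))$ has a positive minimum $\sigma_l$, which depends only on stages $1,\dots,l$. Our last requirement on the numbers $R_j$ is
$$R_{l+1}\ge2/\sigma_l\qquad(l\ge2).\tag{7}$$
By Lemma 3, all data satisfying (6) then obey
$$\|P_lq(T_h)a\|\ \ge\ \operatorname{dist}\bigl(P_lq(T_h)a,\ \mathcal L_l(z)\bigr)\ \ge\ 1/R_{l+1}.\tag{8}$$

The next lemma says that every return to the low coordinates comes from (4).

**Lemma 6.** *Let $1\le j\le h\le\infty$, with $j$ finite, and let $N_{j-1}\le k<N_j$. Suppose $x,w\in M_h$ are tame, $w=cT_h^kx$ for a scalar $c$, and*
$$\|P_{j-1}x\|\ge 1/R_j,\qquad \|P_{j-1}w\|\ge1/R_j.$$
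*Put $d=\max(0,m_j-k)$. Then there exist $a\in M_{j-1}$ and $q\in t^d\,\mathbb K[t]$ of degree $<N_{j-1}$ such that*
$$\|P_{j-1}x-qv_j\|\le\theta_{j-1},\qquad\|P_{j-1}w-a\|\le\theta_{j-1},$$
*and, for every integer $r\ge d$,*
$$t^ra\equiv c\,\delta_j\,t^{r+k-m_j}q\,y_j\pmod{t^{N_{j-1}}}.\tag{9}$$

*Proof.* **Step 1: the vector $w'=cT_j^kP_jx$ satisfies $\|P_jw-w'\|\le\delta_j$.**

This is trivial if $h=j$. Otherwise work at stage $j+1$, so that $k<L$, and write $x'=P_{j+1}x=\Phi v_{j+1}+\Psi$. By Lemma 1(c),
$$R^{-1}\le\|P_jx'\|\le R\bigl(|\Phi_{<L}|+|\Psi_{<L}|+\delta|\Phi^\sharp|\bigr)+R^5\delta.$$
Since $k+L\le m$, the expression in parentheses is at most $[T_{j+1}^kx']_{j+1}$. Hence $\|T_{j+1}^kx'\|\ge R^{-3}/2$. Lemma 3 gives $\|P_{j+1}T_h^kx\|\ge R^{-4}$, and tameness of $w$ gives $|c|\le R^8$. By Lemma 3 again,
$$\|P_jw-w'\|\le R_{j+1}^8\theta_j\le\delta_j.$$

**Step 2: alignment with $v_j$.**

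Now work at stage $j$ and write $P_jx=\Phi v_j+\Psi$. We have $[P_jx]_j\le R^5$, $\|w'\|\le2R^4$ and $w'_{<L}=0$. Define
$$a=c\,\delta\,\bigl((t^k\Phi)^\sharp y_j\bigr)_{<L}.$$
Lemma 1(c), applied to $w'$, gives $\|P_{j-1}w-a\|\le\delta+2R^5\delta\le\theta_{j-1}$. Therefore $|a|\ge\|a\|\ge1/(2R)$. In particular $(t^k\Phi)^\sharp\ne0$, so $k<m+L$.

Since $k\ge L$, we have $|(t^k\Phi)^\sharp|\le|\Phi_{<m}|\le R^5$. Thus $1/(2R)\le|c|\delta R^6$, and
$$[T_j^kP_jx]_j=|c|^{-1}[w']_j\le4R^{12}\delta\le R^{-87}.$$
Since $k+m+L\le N$, this implies
$$|\Phi_{<d}|+|\Psi_{<L}|+\delta|\Phi^\sharp|\le R^{-87}.$$
Put $q=\sum_{d\le i<L}\Phi_it^i$. Lemma 1(c), applied to $P_jx$, gives
$$\|P_{j-1}x-qv_j\|\le R^5\delta+R^{-86}\le\theta_{j-1}.$$
Finally, for $r\ge d$, comparison of coefficients gives $t^r(t^k\Phi)^\sharp\equiv t^{r+k-m}q\pmod{t^L}$. This proves (9). ∎

Define
$$V_J=\{a\in X:\|a-g_J\|_\infty\le\delta_{J+3}\}.$$

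**Lemma 7.** *Let $I,J\ge1$, $\kappa=\max(I,J)$ and $\kappa+3\le h<\infty$. Let $a\in V_I\cap M_h$ and $a'\in V_J\cap M_h$. Let $f,f'$ be admissible, with $|f_{<N_\kappa}|,|f'_{<N_\kappa}|\ge1/N_\kappa$. Suppose*
$$fa\equiv c\,t^kf'a'\pmod{t^{N_h}}$$
*for some scalar $c$ and some $k\ge0$. Then $I=J$ and $|(f-ct^kf')_{<N_\kappa}|\le1/N_\kappa$.*

*Proof.* The vectors $w=f(T_h)a$ and $x=f'(T_h)a'$ are tame, and $w=cT_h^kx$. By (8), $w\ne0$, so $k<N_h$.

Suppose $N_{j-1}\le k<N_j$ with $j\ge\kappa+2$. Apply (8) with $l=j-1$ and $z=1/j$. Both $P_{j-1}x$ and $P_{j-1}w$ are then at distance at least $1/R_j$ from $\mathcal L_{j-1}(1/j)$. This contradicts Lemma 6. Hence $k<N_{\kappa+1}$.

Put $l=\kappa+2$ and $R=R_{l+1}$. Since $k+N_\kappa\le m_l$, inequality (8) applies at level $l$ to both $f$ and $t^kf'$. Together with tameness, it shows that $\|P_lw\|$ and $\|P_lT_h^kx\|$ lie in $[R^{-1},R]$. So $R^{-2}\le|c|\le R^2$.

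If $J=\kappa$, Lemma 3 gives
$$\|P_lT_h^kx-(t^kf')_{<N_l}\,g_\kappa\|\le\theta_l+R_l^3nN_l\delta_{\kappa+3}\le2R^{-80}.$$
If $I=\kappa$, it gives in the same way $\|P_lw-f_{<N_l}\,g_\kappa\|\le2R^{-80}$. At least one of these cases occurs. So both $P_lw$ and $P_lT_h^kx$ are within $2R^{-78}$ of $\mathcal L_l(-1/\kappa)$. By (8), neither $I$ nor $J$ can be less than $\kappa$.

Thus $I=J=\kappa$, and both estimates hold. They give $\|(f-ct^kf')_{<N_l}\,g_\kappa\|\le4R^{-78}$. By Lemma 1(a),
$$|(f-ct^kf')_{<m_l}|\le4R_lR^{-78}\le1/N_\kappa .\qquad∎$$

## 5. Tests and dangerous times

A *test* is a triple $(p,r,U)$ of the following kind. Here $p,r\ge1$ are integers, and $U$ is a finite, possibly empty, union of open $|\cdot|$-balls in the space of scalar polynomials of degree $<r$. The balls have rational radii and rational centres; in the complex case, rational coefficients means coefficients in $\mathbb Q+i\mathbb Q$. We require:

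- **(T1)** $|q|\ge1/r$ for all $q\in U$.
- **(T2)** There are no $q_1,\dots,q_p\in U$, integers $0=k_1<\dots<k_p$ and scalars $c_i$ such that $|(q_1-c_it^{k_i}q_i)_{<r}|\le1/r$ for all $i$.

There are countably many tests, and they do not depend on the construction. One of them is $(2,1,\{q\in\mathbb K:|q-2|<1\})$. List all tests as $(p_J,r_J,U_J)_{J\ge1}$, beginning with this one and allowing repetitions, so that $r_J\le J$.

Call a pair of integers $(J,s)$, with $1\le J\le j-4$ and $s\ge0$, *dangerous at stage $j$* if
$$t^{r_J}a\equiv c\,t^sq\,y_j\pmod{t^{N_{j-1}}}\tag{10}$$
for some $a\in V_J\cap M_{j-1}$, some scalar $c$, and some admissible $q$ of degree $<N_{j-1}$ with $q_{<r_J}\in U_J$.

This definition involves only $y_j$ and the stages before $j$. **The dangerous pairs are therefore known before $m_j$ is chosen.**

**Lemma 8.** *All pairs dangerous at a given stage have the same first entry $J$, and there are fewer than $p_J$ of them.*

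*Proof.* In (10) we have $c\ne0$, because the left side is nonzero by (8).

Let $(J,s)$ and $(J',s')$ be dangerous, with $s\le s'$ and witnesses $(a,c,q)$ and $(a',c',q')$. Write $r=r_J$ and $r'=r_{J'}$. Eliminating $y_j$ gives
$$(t^{r'}q)\,a'\equiv(c'/c)\,t^{s'-s}\,(t^rq')\,a\pmod{t^{N_{j-1}}}.$$
Lemma 7 applies, by (T1) and because $r+r'\le N_{\max(J,J')}$. It gives $J=J'$ and
$$\bigl|\bigl(q-(c'/c)t^{s'-s}q'\bigr)_{<r}\bigr|\le1/r.$$
So $p_J$ dangerous pairs, with second entries $s_1<s_2<\cdots$, would violate (T2) with $k_i=s_i-s_1$. ∎

## 6. Orbits of arbitrary finite-dimensional subspaces

Fix a nonzero finite-dimensional subspace $F\subset X$. For $j\ge2$, let $Q_j$ be the set of $q\in\mathbb K[t]$ of degree $<N_{j-1}$ such that
$$\|P_{j-1}x-qv_j\|\le\theta_{j-1}\quad\text{for some unit vector }x\in F.\tag{11}$$
Such a $q$ satisfies $\|qv_j\|\le2$, so it is admissible by Lemma 4.

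Give $\mathbb K[[t]]$ the topology of coefficientwise convergence. The admissible polynomials form a relatively compact set, so
$$Q=\bigcap_{i\ge2}\overline{\bigcup_{j\ge i}Q_j}$$
is compact, possibly empty. Every neighbourhood of $Q$ contains $Q_j$ for all large $j$.

Moreover, $0\notin Q$. Indeed, choose $l\ge1$ such that $\|P_lx\|\ge1/2$ on the unit sphere of $F$. For $j>l$ and $q\in Q_j$, Lemma 4 and (11) give
$$n|q_{<N_l}|\ge\|q_{<N_l}v_j\|\ge\tfrac12-2\theta_l\ge\tfrac14.$$

**Lemma 9.** $\dim F\ge n\cdot\dim\operatorname{span}Q$.

*Proof.* Let $Z$ be the completion of $M$ for the norm
$$\|x\|_Z=\sum_{l\ge1}R_l^{-5}\|P_lx\|.$$
It is a weighted $\ell^1$ space containing $X$, and each $P_l$ is continuous on it. For $0\le i<n$, let $Y_i$ be the closure in $Z$ of $\sum_{i'<i}\mathbb K[t]e_{i'}$, so $Y_0=0$. Let $\pi_i$ take the $e_i$-component of a vector polynomial.

Lemma 1(a) gives $|x|\le R_{l+1}\|x\|$ on $M_l$. By Lemma 4 with $\alpha=5$, and then by homogeneity and continuity,
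$$|\pi_iP_lx|\le R_{l+1}\theta_l\|x\|_Z\xrightarrow[l\to\infty]{}0\qquad(x\in Y_i).\tag{12}$$

Let $A\in Q$. Choose $q_\nu\in Q_{j_\nu}$ with $j_\nu\to\infty$ and $q_\nu\to A$, and choose corresponding vectors $x_\nu$ in (11). By (5),
$$\|P_l(q_\nu e_i)-(q_\nu)_{<N_l}e_i\|\le\theta_l\qquad\text{for all }l.$$
Thus $\|P_l(q_\nu e_i)\|\le R_l^4$. Also, for every $l'\ge l$,
$$\limsup_{\nu,\mu\to\infty}\|P_l((q_\nu-q_\mu)e_i)\|\le2\theta_{l'},$$
so this limit superior is zero. By dominated convergence, $q_\nu e_i$ converges in $Z$ to a vector $w_{A,i}$. It satisfies $\|P_lw_{A,i}-A_{<N_l}e_i\|\le\theta_l$, and hence
$$\pi_iP_lw_{A,i}\to A\quad\text{coefficientwise as }l\to\infty.\tag{13}$$

Write $j=j_\nu$. By (11),
$$\|x_\nu-q_\nu v_j\|_Z\le\theta_{j-1}+3\sum_{l\ge j}R_l^{-5}=o(j^{-n}).$$
Modulo $Y_i$ we have $j^iq_\nu v_j\equiv q_\nu e_i+\sum_{i'>i}j^{\,i-i'}q_\nu e_{i'}$. Therefore $j^ix_\nu\to w_{A,i}$ in $Z/Y_i$. The image of $F$ in this quotient is closed, so there is $f_{A,i}\in F$ with $f_{A,i}-w_{A,i}\in Y_i$. For $i\le n-2$ we also have $f_{A,i}\in Y_{i+1}$.

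Now let $A_1,\dots,A_d\in Q$ be linearly independent. By (12) and (13), for each $i$ the vectors $f_{A_1,i},\dots,f_{A_d,i}$ are linearly independent modulo $Y_i$. The space $Y_i$ contains all the $f_{A_s,i'}$ with $i'<i$. Hence the $nd$ vectors $f_{A_s,i}$ are linearly independent. ∎

**Lemma 10.** *Suppose $\dim F<np$. Then there is $J$ with $p_J=p$ and the following property. If $k$ is sufficiently large, $N_{j-1}\le k<N_j$, and $T^kF$ meets the ball*
$$O_J=\{w\in X:\|w-g_J\|<\delta_{J+3}/2\},$$
*then $(J,\ k-m_j+r_J)$ is dangerous at stage $j$.*

*Proof.* Let $W_r$ be the open $1/r$-neighbourhood of $\{A_{<r}:A\in Q\}$ among the polynomials of degree $<r$. Since $Q$ is compact and omits $0$, the set $W_r$ satisfies (T1) for large $r$.

It also satisfies (T2) for large $r$. Otherwise, along a subsequence of $r$, the offending polynomials $q_i$ converge to series $A_i\in Q$, and $c_it^{k_i}q_i\to A_1$. Since $A_1\ne0$, the $k_i$ are bounded and may be taken constant. Since $A_i\ne0$, the $c_i$ converge. In the limit, $A_1$ is a nonzero multiple of $t^{k_i}A_i$ for each $i$. Thus $A_1,\dots,A_p$ have distinct orders of vanishing at $0$ and are linearly independent. This contradicts Lemma 9.

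Fix such a large $r$. Cover the compact set $\{A_{<r}:A\in Q\}$ by finitely many rational balls contained in $W_r$, and let $U$ be their union. Then $(p,r,U)$ is a test, say the $J$-th. For all large $j$, every $q\in Q_j$ satisfies $q_{<r}\in U$.

Suppose $w=cT^kx\in O_J$, where $x\in F$ is a unit vector and $N_{j-1}\le k<N_j$. Both $x$ and $w$ are tame. For large $j$, uniformly in $x$ and $w$, we have $\|P_{j-1}x\|,\|P_{j-1}w\|\ge1/2$. Lemma 6 gives $q\in Q_j$ and $a\in M_{j-1}$. For large $j$ we have $j\ge J+4$, $a\in V_J$ and $q_{<r}\in U$.

Since $q_{<r}\ne0$ and $t^d$ divides $q$, we have $r>d$. So (9) applies, and it is (10) with $s=r+k-m_j\ge0$. ∎

## 7. Proofs of Theorems A and B

Let $(y_j^*)$ list the elements of $M$ with rational coefficients, each infinitely often, with $\deg y_j^*<j\le N_{j-1}$. They are dense in $X$ by Lemma 2. Let $E=\mathbb K^n\subset M$ be the space of constants.

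### Theorem A on $X$

Take $y_j=y_j^*$. Choose $m_j$ satisfying (2) and
$$p_J\nmid m_j+s-r_J\quad\text{for every pair }(J,s)\text{ dangerous at stage }j.\tag{14}$$
This is possible by Lemma 8: at most one modulus $p_J$ occurs, and fewer than $p_J$ residues are excluded. There is no circularity. The dangerous pairs are determined before $m_j$ is chosen, and Lemma 8 holds however the construction is continued subject to (2), (3) and (7).

By (4), $E$ has dense orbit. So $\operatorname{sc}(T^p)\le np$ by (1).

Let $0<\dim F<np$ and take $J$ from Lemma 10. By (14), every sufficiently large $k$ with $T^kF\cap O_J\ne\varnothing$ satisfies $p\nmid k$. Hence only finitely many of the subspaces $T^{pk}F$ meet $O_J$. Their union is nowhere dense, so the $T^p$-orbit of $F$ is not dense. Therefore $\operatorname{sc}(T^p)=np$.

### Theorem B on $X$

Take $n=2$. Put $y_j=y_j^*$ if $j\ge5$ and $\|y_j^*-g_1\|_\infty<\delta_4$, and put $y_j=g_1$ otherwise. This rule uses only earlier stages. Choose any $m_j$ satisfying (2). By (4), the orbit of $E$ is dense in a neighbourhood of $g_1$.

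At every stage $j\ge5$ the pair $(1,1)$ is dangerous: take $a=y_j$, $q=2$ and $c=1/2$ in (10). By Lemma 8, no pair with $J\ne1$ is ever dangerous.

Given a nonzero finite-dimensional $F$, apply Lemma 10 with $p>\max(2,\dim F)$. The resulting $J$ is not $1$, since $p_1=2$. So only finitely many $T^kF$ meet $O_J$, and the orbit of $F$ is not dense.

### Passage to $\mathcal B$

By the theorem of Ovsepian and Pełczyński [11], $\mathcal B$ has a countable biorthogonal system $(x_\alpha,x_\alpha^*)$ such that $\operatorname{span}\{x_\alpha\}$ is dense, $\|x_\alpha\|=1$ and $\sup_\alpha\|x_\alpha^*\|<\infty$. Index it by the pairs $\alpha=(k,i)$. Define
$$\iota:X\to\mathcal B,\quad \iota b_\alpha=x_\alpha;\qquad W:\mathcal B\to X,\quad Wx=\sum_\alpha x_\alpha^*(x)\,Tb_\alpha .$$
By Lemma 2, $W$ is nuclear, and clearly $W\iota=T$. So $S=\iota W$ is nuclear, and
$$S\iota=\iota T,\qquad WS=TW.$$

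In both constructions, (4) shows that the range of $T$ is a somewhere dense subspace, hence dense. Thus $\iota$ and $W$ both have dense range. They therefore carry subspaces with dense orbit to subspaces with dense orbit, and $\operatorname{sc}(S^p)=\operatorname{sc}(T^p)$ for all $p$. This proves Theorem A.

In the second construction we get $\operatorname{sc}(S)=\infty$. By (4) and the choice of targets, the closure of the $S$-orbit of the plane $\iota E$ contains the nonempty open set
$$\{x\in\mathcal B:\ \sup_\alpha|x_\alpha^*(x-\iota g_1)|<\delta_4\}.$$
This proves Theorem B. ∎

## 8. Proof of Theorem C

If $T$ is singular, the orbit of $F$ lies in $F\cup\operatorname{ran}T$, so it is dense only when $F=\mathbb R^N$. Assume from now on that $T$ is invertible.

**Lower bound.** By the multiplicative Jordan decomposition, $T=KD$ with commuting real matrices $K$ and $D$. Here $K$ is diagonalizable over $\mathbb C$ with eigenvalues $e^{i\vartheta_j}$, and $D$ has positive eigenvalues. By Kronecker's theorem, $\Gamma=\overline{\{K^k:k\ge0\}}$ is a compact Lie group of dimension $\rho$.

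Let $\dim F=d$, and let $\omega\in\Lambda^d\mathbb R^N$ represent $F$. The eigenvalues of $\Lambda^dD$ are positive, so
$$(\Lambda^dD)^k\omega=\sum_{\mu>0,\ a\ge0}\mu^kk^a\,\omega_{\mu,a}$$
with finitely many terms. The nonzero term with lexicographically largest $(\mu,a)$ dominates. Hence $D^kF$ converges in the Grassmannian to a $d$-dimensional subspace $F_\infty$.

By compactness of $\Gamma$, the closure of the orbit of $F$ lies in
$$\Gamma F_\infty\ \cup\ \bigcup_{k\ge0}T^kF .$$
The set $\Gamma F_\infty$ is a smooth image of a manifold of dimension $\rho+d$. If $\rho+d<N$, the displayed set has Lebesgue measure zero. Thus $\operatorname{sc}(T)\ge N-\rho$.

**Upper bound.** This is trivial if $\rho=0$. Otherwise, number the eigenvalues $\lambda_j$ so that $\pi,\vartheta_1,\dots,\vartheta_\rho$ are linearly independent over $\mathbb Q$. For $j\le\rho$, choose a nonzero real-linear map $\ell_j:\mathbb R^N\to\mathbb C$ with $\ell_jT=\lambda_j\ell_j$.

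The $2\rho$ numbers $\lambda_j,\bar\lambda_j$ are distinct, so the functionals $\ell_j,\bar\ell_j$ are linearly independent. Hence $\ell=(\ell_1,\dots,\ell_\rho)$ maps $\mathbb R^N$ onto $\mathbb C^\rho$. The subspace $F=\ell^{-1}(\mathbb R^\rho)$ has dimension $N-\rho$, and
$$T^kF=\ell^{-1}\bigl(e^{ik\vartheta_1}\mathbb R\times\dots\times e^{ik\vartheta_\rho}\mathbb R\bigr).$$
The union of these subspaces is dense, by Kronecker's theorem and because $\ell$ is open. ∎

Since $\rho\le\lfloor N/2\rfloor$, Theorem C contains Ernst's bound. It also answers the two questions in [7].

1. The number $\rho$ is subadditive under direct sums. Hence $\operatorname{sc}(A\oplus B)\ge\operatorname{sc}(A)+\operatorname{sc}(B)$ for all real matrices, with no condition on the moduli of their eigenvalues.
2. A real Jordan block on $\mathbb R^{2N}$ with angle $\vartheta$ has $\operatorname{sc}=2N-1$ if $\vartheta/\pi$ is irrational, and $\operatorname{sc}=2N$ otherwise. It is never $(2N-2)$-supercyclic.
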